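\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flat segregated interfaces and the maximum principle]
{Uniform regularity of flat segregated interfaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K. Wang's theorem that the flat interfaces of the system
\[\Delta u_{i,\beta}=\beta u_{i,\beta}\sum_{j\neq i}u_{j,\beta}^2,\quad 1\leq i\leq N,\]
are Lipschitz graphs, uniformly as $\beta\to+\infty$. It rests on the maximum principle and an explicit pair of barriers, and it shows that the interfaces converge in $C^1$.
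\end{abstract}

\maketitle

\section{Main result}

The purpose of this note is to simplify the proof of a theorem of Wang \cite{Wang} on the system
\begin{equation}\label{system}
\Delta u_{i,\beta}=\beta u_{i,\beta}\sum_{j\neq i}u_{j,\beta}^2,\quad 1\leq i\leq N.
\end{equation}

The setting is that of \cite{Wang}. Let $u_\beta$, $\beta\to+\infty$, be positive solutions in $B_1(0)\subset\R^n$ with $\sum_iu_{i,\beta}\leq1$. Soave and Zilio \cite{SZ} proved, in every dimension, that their gradients are bounded on compact subsets independently of $\beta$. We pass to a subsequence along which $u_{i,\beta}\to u_i$ locally uniformly. Suppose that $0$ is a regular point of the limiting free boundary (see \cite{TT,DWZ}). Thus in a ball $\Omega\Subset B_1(0)$ centered at $0$ all components of the limit vanish except two, say $u_1$ and $u_2$, and $w:=u_1-u_2$ satisfies
\[w(0)=0,\qquad \Delta w=0\quad\mbox{and}\quad\nabla w\neq0\quad\mbox{in }\Omega.\]

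Take coordinates $x=(x',x_n)$ with $\partial_nw(0)>0$. For $r$ small there is a cylinder
\[Q=\overline{B_r^{n-1}(0)}\times[-\ell,\ell],\qquad B_r(0)\subset Q\subset\Omega,\]
in which $\partial_nw>0$ and $\{w=0\}$ is a graph $\{x_n=h(x')\}$ over $\overline{B_r^{n-1}(0)}$ with $|h|<\ell$. Fix any such cylinder. As in \cite{Wang}, all statements concern large $\beta$.

\begin{thm}\label{main}
In $Q$, and hence in $B_r(0)$, the interface $\{u_{1,\beta}=u_{2,\beta}\}$ coincides with the graph $\{x_n=h_\beta(x')\}$ of a function whose Lipschitz constant is bounded independently of $\beta$. Furthermore $h_\beta\to h$ uniformly, and even in $C^1$, on $\overline{B_r^{n-1}(0)}$.
\end{thm}

The two corollaries of \cite{Wang} are obtained at the same time.

\begin{coro}\label{coro1}
We have $|\nabla(u_{1,\beta}-u_{2,\beta})|\geq c_1$ in $Q$, with $c_1>0$ independent of $\beta$.
\end{coro}

\begin{coro}\label{coro2}
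We have $u_{1,\beta}+u_{2,\beta}\geq c_2\beta^{-1/4}$ in $Q$, with $c_2>0$ independent of $\beta$.
\end{coro}

Before \cite{Wang}, the interfaces were known to be uniformly Reifenberg flat \cite{SZ2}. The proof in \cite{Wang} combines Almgren's monotonicity formula, the improvement of flatness estimate of \cite{W2}, the classification of entire solutions with linear growth \cite{W1,W2}, and the exponential decay of $u_{3,\beta},\dots,u_{N,\beta}$ from \cite{SZ2}. None of these is used here. Beyond the setting just described, the only fact about \eqref{system} that we quote is the following result of Berestycki, Lin, Wei and Zhao \cite{BLWZ}: there is a positive increasing function $g$ on $\R$ with
\begin{equation}\label{ode}
g''(s)=g(s)g(-s)^2.
\end{equation}

Our starting point is a direct consequence of the chain rule. If $\Delta\phi\leq0$ and $0<a\leq|\nabla\phi|\leq b$ for constants $a,b$, then
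\[U=a\,g(\phi),\quad V=b\,g(-\phi)\qquad\mbox{satisfy}\qquad\Delta U\leq UV^2,\quad\Delta V\geq VU^2.\]
Comparison with such pairs shows that $u_{1,\beta}-u_{2,\beta}$ is close to its harmonic replacement, at an algebraic rate. No flatness is assumed in this estimate, so there is no smallness condition to carry from one scale to the next, and the errors are simply added up. A sliding argument at the scale $\beta^{-1/4}$ finishes the proof.

The plan of harmonic replacement followed by sliding is taken from \cite{W1}, where it is carried out for entire minimizers and the rate comes from minimality. What seems to be new is the barrier proof of such a rate for arbitrary solutions. Our sliding argument follows \cite{W1} (see also \cite{FS}), which in turn adapts \cite{BHM,F}. Barriers made from a one dimensional profile are familiar for the Allen-Cahn equation, see \cite{Savin}. Translating a test function to avoid its critical points is a device from degenerate elliptic equations, cf. \cite{BB,IS}. Lemma \ref{cleanup}, which is needed only if $N\geq3$, is in the spirit of the clean-up lemma of \cite{CKL}.

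\section{Proof of main results}

Put
\[w_\beta:=u_{1,\beta}-u_{2,\beta},\qquad z_\beta:=\sum_{j\geq3}u_{j,\beta}.\]
Multiplying the solutions by a fixed constant only changes $\beta$ by a fixed factor, so we may assume that
\begin{enumerate}
\item[(1)] $\sum_i|\nabla u_{i,\beta}|\leq1$ in $\Omega$;
\item[(2)] $w_\beta\to w$ and $z_\beta\to0$ uniformly in $\overline\Omega$.
\end{enumerate}
We write $\eps:=\beta^{-1/4}$, $\alpha:=1/50$ and $B_\rho:=B_\rho(0)$. Positive constants $c,C$ depend only on $n$ and $N$.

\begin{rmk}\label{scaling}
The rescaling $u\mapsto\rho^{-1}u(x_0+\rho\,\cdot)$ preserves gradient bounds and replaces $\eps$ by $\eps/\rho$.
\end{rmk}

We begin with two known facts, whose short proofs we include. For the first, compare \cite[Lemma 4.4]{CTV} and \cite[Lemma 6.1]{W1}. It applies to any two components of $u_\beta$.

\begin{lem}\label{decay}
Let $u,v\geq0$ be $1$-Lipschitz, with $\Delta u\geq\eps^{-4}uv^2$ and $\Delta v\geq\eps^{-4}vu^2$ in $B_\eps(x)$. Then at the point $x$,
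\[\min(u,v)\leq C\eps\, e^{-c\max(u,v)/\eps}.\]
\end{lem}

\begin{proof}
We may assume $\eps=1$, $x=0$, $m:=u(0)\geq v(0)$ and $m\geq2$. In $B_1$ we have $v\leq2m$ and $\Delta v\geq(m/2)^2v$. The function $\psi=\sum_i\cosh(mx_i/2)$ solves $\Delta\psi=(m/2)^2\psi$, and $\psi\geq\frac12e^{m/(2\sqrt n)}$ on $\partial B_1$. By comparison, $v(0)\leq4nm\,e^{-m/(2\sqrt n)}$.
\end{proof}

\begin{lem}\label{profile}
The function $g$ in \eqref{ode} can be chosen so that
\[|g(s)-s^+|\leq C,\qquad g(s)\leq C(1+s^+)g'(s),\qquad g(-|s|)\leq Ce^{-c|s|}\qquad\mbox{on }\R.\]
\end{lem}

\begin{proof}
Let $k=g(0)$. For $s\leq0$ we have $g''\geq k^2g$. Hence $g$ and $g'$ vanish at $-\infty$ and $(g')^2-k^2g^2$ is nondecreasing, which gives $g'\geq kg$ and $g\leq ke^{ks}$ there. For $s\geq0$, convexity gives $g\leq C(1+s)g'$, so $g''\leq C(1+s)e^{-2ks}g'$. Therefore $g'$ is bounded, $g''$ decays exponentially, and $g=As+O(1)$ for some $A>0$. Now replace $g$ by $A^{-1/2}g(A^{-1/2}s)$.
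\end{proof}

The main estimate concerns pairs of smooth positive functions satisfying
\begin{equation}\label{pair}
\Delta u\geq\eps^{-4}uv^2,\qquad\Delta v=\eps^{-4}vu^2,\qquad|\nabla u|+|\nabla v|\leq1\qquad\mbox{in }B_2.
\end{equation}
For such a pair, set
\[\delta:=\eps^\alpha,\qquad F:=\frac{u}{1-\delta}-\frac{v}{1+\delta}.\]
We first compare $F$ with superharmonic functions of almost constant slope.

\begin{lem}\label{barrier}
Assume \eqref{pair}, with $\eps$ small (depending only on $n$) and $u,v\leq3$ in $B_1$. Let $\phi$ be a smooth function on a closed ball $B\subset B_1$ such that, for some constant $m\in(0,2]$,
\[|\phi|\leq5,\qquad\Delta\phi\leq-\delta,\qquad(1-\delta)m\leq|\nabla\phi|\leq(1+\delta)m.\]
If $F\leq\phi$ on $\partial B$, then $F\leq\phi+\sqrt\eps$ in $B$.
\end{lem}

\begin{proof}
Let $\lambda=\eps\sqrt m\leq2\eps$ and $G(s)=\lambda g(s/\lambda)$. Then $G''(s)=\eps^{-4}m^{-2}G(s)G(-s)^2$, and by Lemma \ref{profile},
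\[|G(s)-s^+|\leq C\eps,\qquad G(-|s|)\leq C\eps e^{-c|s|/\eps},\qquad G'\geq cG\ \mbox{ on }[-15,15].\]
Let $\tau=\sqrt\eps/2$. For $t\in[\tau,10]$ define
\[U_t=(1-\delta)G(\phi+t),\qquad V_t=(1+\delta)G(-\phi-t).\]
By the chain rule and the hypotheses on $\phi$,
\begin{equation}\label{strict}
\Delta U_t\leq U_t\left(\eps^{-4}V_t^2-c\delta\right),\qquad\Delta V_t\geq V_t\left(\eps^{-4}U_t^2+c\delta\right).
\end{equation}
We study the two inequalities
\begin{equation}\label{order}
u<U_t+\eps^5,\qquad V_t<v+\eps^5.
\end{equation}

{\bf Claim 1.} \eqref{order} holds at every point where $F\leq\phi+t-\tau$.

Write $s=\phi+t$. Suppose first that $s\geq\tau/2$. Then $V_t<\eps^5$. Since $\min(u,v)\leq C\eps$ by Lemma \ref{decay}, we also have
\[\frac u{1-\delta}\leq F^++C\eps\leq s-\frac\tau2+C\eps<G(s).\]
If instead $s\leq\tau/2$, then
\[\frac v{1+\delta}\geq-F\geq\tau-s\geq(-s)^++\frac\tau2>G(-s).\]
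In particular $v\geq\tau/2$, so $u<\eps^5$ by Lemma \ref{decay}.

{\bf Claim 2.} \eqref{order} holds in $B$ for every $t\in[\tau,10]$.

By Claim 1, it holds on $\partial B$ for all these $t$, and in all of $B$ for $t=10$. Suppose it fails for some $t$, and take the largest one. Then the non-strict inequalities hold in $B$, and one of them is an equality at an interior point. Since $u,v\leq3$, we have $V_t^2\leq v^2+7\eps^5$ and $u^2\leq U_t^2+7\eps^5$. Note also that $7\eps<c\delta$. If $u=U_t+\eps^5$ at the point in question, then by \eqref{strict},
\[\Delta u\geq\eps^{-4}U_tv^2\geq U_t\left(\eps^{-4}V_t^2-7\eps\right)>\Delta U_t,\]
which is impossible at a maximum of $u-U_t$. If $V_t=v+\eps^5$ there, then
\[\Delta v\leq\eps^{-4}V_tu^2\leq V_t\left(\eps^{-4}U_t^2+7\eps\right)<\Delta V_t,\]
which is impossible at a maximum of $V_t-v$. This proves Claim 2.

Taking $t=\tau$ gives $F\leq G(\phi+\tau)-G(-\phi-\tau)+3\eps^5\leq\phi+\tau+C\eps\leq\phi+\sqrt\eps$.
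\end{proof}

The next proposition takes the place of the improvement of flatness.

\begin{prop}\label{approx}
Assume \eqref{pair}, with any $\eps>0$. Let $H$ be the harmonic function in $B_1$ equal to $u-v$ on $\partial B_1$. Then $u-v\leq H+C\eps^\alpha$ in $B_1$.
\end{prop}

\begin{proof}
The function $f=u-v$ is $1$-Lipschitz, so $f-H\leq2$ and we may assume that $\eps$ is small. If $\max(u,v)(0)\geq2$, then $\max(u,v)\geq1$ in $B_1$. In this case Lemma \ref{decay} gives $\Delta f\geq-\eps^{-4}vu^2\geq-C\eps$, and we are done. Hence we may assume $u,v\leq3$ in $B_1$, so that $|F-f|\leq C\delta$ and $|H|\leq3$.

Let $P(y)=H(y)-\delta|y|^2$, and let $(x_0,y_0)$ maximize
\[\Phi(x,y)=F(x)-P(y)-\delta^4|x-y|\qquad\mbox{over }\ x,y\in\overline{B_1},\ \ |x-y|\leq\delta^2.\]
Since $f(x)-H(x)\leq\Phi(x,x)+C\delta$, it is enough to show that $\Phi(x_0,y_0)\leq C\delta$.

Suppose that $|y_0|\geq1-3\delta^2$, and let $e=y_0/|y_0|$. For $y\in\partial B_1$,
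\[H(y)\geq f(e)-|y-e|\geq f(e)-\delta-\delta^{-1}(1-y\cdot e).\]
The last expression is affine, so it bounds $H$ from below in $B_1$. Thus $H(y_0)\geq f(e)-4\delta\geq f(x_0)-C\delta$, as required.

It remains to exclude the case $|y_0|<1-3\delta^2$. The mean of $P$ on $\partial B_{\delta^2}(x_0)$ is then $P(x_0)-\delta^5$, so some $y$ on this sphere has
\[\Phi(x_0,y)\geq\Phi(x_0,x_0)+\delta^5-\delta^6>\Phi(x_0,x_0).\]
Hence $y_0\neq x_0$. Moving $y_0$ towards $x_0$ cannot increase $\Phi$, and therefore
\[m:=|\nabla P(y_0)|\geq\delta^4.\]
Moving both points by the same vector $\xi$ gives
\begin{equation}\label{touch}
F(x_0+\xi)\leq F(x_0)+P(y_0+\xi)-P(y_0),\qquad|\xi|\leq\delta^2.
\end{equation}
In particular $m=|\nabla F(x_0)|\leq2$. On $B=\overline{B_{\delta^{10}}(x_0)}$ define
\[\phi(x_0+\xi)=F(x_0)+P(y_0+\xi)-P(y_0)+\frac\delta2\left(|\xi|^2-\delta^{20}\right).\]
Then $\Delta\phi=-n\delta$, and $F\leq\phi$ on $\partial B$ by \eqref{touch}. Interior estimates for $H$ give $|D^2P|\leq C\delta^{-4}$ in $B_{\delta^2}(y_0)$, so
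\[\big||\nabla\phi|-m\big|\leq C\delta^6\leq\delta m\quad\mbox{in }B.\]
As $|F(x_0)|\leq4$, we also have $|\phi|\leq5$. Lemma \ref{barrier} now yields
\[\delta^{21}/2=F(x_0)-\phi(x_0)\leq\sqrt\eps=\delta^{25},\]
which is false for small $\eps$.
\end{proof}

We return to \eqref{system}. Take $u=(\sum_{j\neq2}u_{j,\beta}^2)^{1/2}$ and $v=u_{2,\beta}$. By the Cauchy inequality, $|\nabla u|^2\leq\sum_{j\neq2}|\nabla u_{j,\beta}|^2$, so
\[u\Delta u\geq\sum_{j\neq2}u_{j,\beta}\Delta u_{j,\beta}\geq\beta u^2v^2.\]
Thus $(u,v)$ satisfies the relations \eqref{pair} in $\Omega$, and $w_\beta\leq u-v\leq w_\beta+z_\beta$. Apply Proposition \ref{approx} and Remark \ref{scaling} to this pair, and then to the pair with the indices $1$ and $2$ exchanged. We find that if $B_{2\rho}(x)\subset\Omega$ and $H$ is the harmonic function in $B_\rho(x)$ with boundary values $w_\beta$, then
\begin{equation}\label{harmonic}
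|w_\beta-H|\leq C\eps^\alpha\rho^{1-\alpha}+\sup_{B_\rho(x)}z_\beta\quad\mbox{in }B_\rho(x).
\end{equation}
Next we sum this estimate over dyadic scales.

\begin{lem}\label{flat}
Let $x_\beta\to x_\infty\in\Omega$, $p=\nabla w(x_\infty)$ and $\eps\leq\eta=\eta_\beta\to0$. Assume that $z_\beta(x)\leq\eta+2|x-x_\beta|^2$ in a fixed neighborhood of $x_\infty$. Then for each $R\geq1$, once $\beta$ is large enough,
\[|w_\beta(x_\beta+y)-w_\beta(x_\beta)-p\cdot y|\leq CR^{1-\alpha}\eta\qquad\mbox{for }|y|\leq R\eta.\]
\end{lem}

\begin{proof}
Fix $d\in(0,R^{-\alpha}]$ such that $B_{3d}(x_\infty)$ lies in $\Omega$ and in the given neighborhood. Let $\rho_k=2^kR\eta$ for $1\leq k\leq K$, where $d/2<\rho_K\leq d$. Let $H_k$ be harmonic in $B_{\rho_k}(x_\beta)$ with boundary values $w_\beta$. By \eqref{harmonic},
\[|w_\beta-H_k|\leq C\rho_k\left((2^kR)^{-\alpha}+\rho_k\right)\quad\mbox{in }B_{\rho_k}(x_\beta).\]
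The gradient estimate for the harmonic functions $H_{k+1}-H_k$ then gives
\[|\nabla H_1-\nabla H_K|\leq C\sum_{k<K}\left((2^kR)^{-\alpha}+\rho_k\right)\leq CR^{-\alpha}\quad\mbox{in }B_{R\eta}(x_\beta).\]
By the maximum principle, $|H_K-w|\leq\sup_\Omega|w_\beta-w|\to0$ in $B_{d/2}(x_\beta)$. Hence $\nabla H_K\to p$ uniformly on $B_{R\eta}(x_\beta)$. In this ball we therefore have, for large $\beta$, both $|\nabla H_1-p|\leq CR^{-\alpha}$ and $|w_\beta-H_1|\leq CR^{1-\alpha}\eta$.
\end{proof}

The following lemma shows that one can always take $\eta=\eps$.

\begin{lem}\label{cleanup}
$z_\beta/\eps\to0$ locally uniformly in $\Omega$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, $z_\beta(y_\beta)\geq\sigma\eps$ with $\sigma\in(0,1)$ fixed and $y_\beta\to x_\infty\in\Omega$. Let $x_\beta$ maximize $\sqrt{z_\beta(x)}-|x-y_\beta|$ over $\overline\Omega$, and put $\zeta=z_\beta(x_\beta)$. Then $\sigma\eps\leq\zeta\to0$, $|x_\beta-y_\beta|\leq\sqrt\zeta$, and
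\[z_\beta(x)\leq\left(\sqrt\zeta+|x-x_\beta|\right)^2\leq2\zeta+2|x-x_\beta|^2.\]
So Lemma \ref{flat} applies with $\eta=2\zeta/\sigma$, and $p\neq0$.

Fix a large $R$ and let $B=B_{R\eta}(x_\beta)$. For large $\beta$ we have $z_\beta\leq3\zeta$ in $B$. By Lemma \ref{flat}, the set $S=B\cap\{|w_\beta|\leq R^{1-\alpha}\eta\}$ lies in a slab of width $CR^{1-\alpha}\eta/|p|$. At each point of $B\setminus S$, one of $u_{1,\beta},u_{2,\beta}$ exceeds $R^{1-\alpha}\eta\geq z_\beta$, so Lemma \ref{decay} gives $z_\beta\leq C\eta e^{-cR^{1-\alpha}}$ there. Since $z_\beta$ is subharmonic,
\[\zeta\leq\frac1{|B|}\int_Bz_\beta\leq C\zeta\left(|p|^{-1}R^{-\alpha}+\sigma^{-1}e^{-cR^{1-\alpha}}\right).\]
This is a contradiction if $R$ is large enough.
\end{proof}

Our last lemma deals with the blow up limits at the scale $\eps$.

\begin{lem}\label{sliding}
Let $U,V\geq0$ be $1$-Lipschitz solutions of $\Delta U=UV^2$, $\Delta V=VU^2$ in $\R^n$. Assume that for some $p\neq0$ the function $W=U-V$ satisfies
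\begin{equation}\label{sublinear}
|W(x+y)-W(x)-p\cdot y|\leq C(1+|y|)^{1-\alpha},\quad\forall\ x,y\in\R^n.
\end{equation}
Then at every point $\nabla W$ is a positive multiple of $p$.
\end{lem}

\begin{proof}
It suffices to show that $\partial_eW>0$ for every unit vector $e$ with $e\cdot p>0$. Fix such an $e$.

Suppose $U(x_k)\to+\infty$. By Lemma \ref{decay}, $V(x_k+\cdot)$ and $\Delta U(x_k+\cdot)$ tend to $0$ locally uniformly. Hence the functions $U(x_k+\cdot)-U(x_k)$ are precompact in $C^1_{loc}$ and their limits are harmonic. By \eqref{sublinear} and Liouville's theorem, the only possible limit is $p\cdot y$, so $\nabla U(x_k)\to p$. In the same way $\nabla V(x_k)\to-p$ if $V(x_k)\to+\infty$. Thus there is $M\geq1$ such that $\partial_eU>0$ on $\{U\geq M\}$ and $\partial_eV<0$ on $\{V\geq M\}$.

For $t>0$ write $U^t=U(\cdot+te)$ and $V^t=V(\cdot+te)$. Once $U$ reaches the level $M$ it keeps increasing in the direction $e$, and the same is true of $V$ in the direction $-e$. So at every point,
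\begin{equation}\label{far}
\max(U,U^t)\geq M\ \Longrightarrow\ U^t>U,\qquad\max(V,V^t)\geq M\ \Longrightarrow\ V^t<V.
\end{equation}
We want to prove
\begin{equation}\label{monotone}
U^t\geq U\quad\mbox{and}\quad V^t\leq V.
\end{equation}

{\bf Claim 1.} If \eqref{monotone} holds in $D_t:=\{\max(U,U^t,V,V^t)<M\}$, then it holds in $\R^n$.

Let $f=U-U^t$, a bounded function. A point where $f>0$ is not in $D_t$, so \eqref{far} forces $V>V^t$ and $V\geq M$ there. Hence $\Delta f\geq V^2f\geq f$ in $\{f>0\}$. Consequently $f-\sigma\sum_i\cosh x_i$ has no positive maximum for any $\sigma>0$, and so $f\leq0$. Likewise, where $f=V^t-V$ is positive we have $U^t>U$ and $U^t\geq M$, so $\Delta f\geq(U^t)^2f\geq f$, and again $f\leq0$.

{\bf Claim 2.} \eqref{monotone} holds in $\R^n$ for all $t>0$.

For large $t$ this follows from Claim 1, because $D_t$ is empty by \eqref{sublinear}. Suppose it fails for some $t$, and let $T\in(0,+\infty)$ be the supremum of such $t$. By continuity \eqref{monotone} holds for $t=T$. By Claim 1 there are $t_k\to T$ and $x_k\in D_{t_k}$ such that \eqref{monotone} with $t=t_k$ fails at $x_k$. The translates $(U,V)(x_k+\cdot)$ are bounded at $0$, so a subsequence converges to a solution $(\bar U,\bar V)$, which still satisfies \eqref{sublinear}. The functions $\bar U^T-\bar U$ and $\bar V-\bar V^T$ are nonnegative, one of them vanishes at $0$, and
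\[\Delta(\bar U^T-\bar U)\leq\bar V^2(\bar U^T-\bar U),\qquad\Delta(\bar V-\bar V^T)\leq\bar U^2(\bar V-\bar V^T).\]
By the strong maximum principle, $\bar U$ or $\bar V$ is periodic in the direction $e$. But \eqref{sublinear} shows that both $\bar U(se)$ and $\bar V(-se)$ tend to $+\infty$ as $s\to+\infty$. This proves Claim 2.

Thus $\partial_eU\geq0\geq\partial_eV$, and $\Delta\partial_eU=V^2\partial_eU+2UV\partial_eV\leq V^2\partial_eU$. Since $U(se)\to+\infty$, the strong maximum principle gives $\partial_eU>0$. Hence $\partial_eW>0$.
\end{proof}

We can now prove the statements of Section 1 together.

\begin{proof}[Proof of Theorem \ref{main} and Corollaries \ref{coro1} and \ref{coro2}]
Consider any subsequence of $\beta$ and any points $x_\beta\to x_\infty$ in $Q$. Let $p=\nabla w(x_\infty)$.

{\bf Claim.} Along a further subsequence, $\nabla w_\beta(x_\beta)$ converges to a positive multiple of $p$, and $\eps^{-1}(u_{1,\beta}+u_{2,\beta})(x_\beta)$ has a limit in $(0,+\infty]$.

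The functions $v_{i,\beta}(y)=\eps^{-1}u_{i,\beta}(x_\beta+\eps y)$ are $1$-Lipschitz and solve \eqref{system} with parameter $1$. By Lemma \ref{cleanup}, those with $i\geq3$ tend to $0$ locally uniformly. Put
\[W_\beta=v_{1,\beta}-v_{2,\beta},\qquad\mbox{so that}\qquad\nabla W_\beta(0)=\nabla w_\beta(x_\beta).\]
For fixed $x,y\in\R^n$, apply Lemma \ref{flat} with centers $x_\beta+\eps x$, $\eta=\eps$ and $R=1+|y|$. It shows that every locally uniform limit of $W_\beta-W_\beta(0)$ satisfies \eqref{sublinear}.

If $v_{1,\beta}(0)+v_{2,\beta}(0)$ is bounded, a subsequence of $(v_{1,\beta},v_{2,\beta})$ converges in $C^1_{loc}$ to a pair $(U,V)$ as in Lemma \ref{sliding}. So $\nabla(U-V)(0)$ is a positive multiple of $p$. In particular the nonnegative functions $U$ and $V$ cannot both vanish at $0$, and the Claim follows.

Otherwise $v_{1,\beta}(0)$ or $v_{2,\beta}(0)$ tends to $+\infty$ along a subsequence. Then $\Delta W_\beta\to0$ locally uniformly by Lemma \ref{decay}. A subsequence of $W_\beta-W_\beta(0)$ converges in $C^1_{loc}$ to a harmonic function, which equals $p\cdot y$ by \eqref{sublinear}. The Claim holds in this case too.

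Since $Q$ is compact, the Claim implies both corollaries, as well as
\begin{equation}\label{normals}
\frac{\nabla w_\beta}{|\nabla w_\beta|}\to\frac{\nabla w}{|\nabla w|}\quad\mbox{uniformly in }Q.
\end{equation}
Hence $\partial_nw_\beta>0$ in $Q$ for large $\beta$. By uniform convergence, $w_\beta$ is positive on the top of $Q$ and negative on its bottom. Therefore each vertical segment of $Q$ contains exactly one zero $(x',h_\beta(x'))$ of $w_\beta$, and
\[|h_\beta-h|\leq\frac{\sup_Q|w_\beta-w|}{\min_Q\partial_nw}\to0.\]
Finally, by the implicit function theorem and \eqref{normals},
\[\nabla h_\beta(x')=-\frac{\nabla_{x'}w_\beta}{\partial_nw_\beta}\left(x',h_\beta(x')\right)\to\nabla h(x')\]
uniformly on $\overline{B_r^{n-1}(0)}$. In particular the Lipschitz constants of $h_\beta$ are uniformly bounded.
\end{proof}

\end{document}
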